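\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{condR}{Condition R}

\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Vo}{\mathcal{V}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Efficient Sensitivity Analysis for Trials with Irregular and\\ Informative Assessment Times, without Non-Future Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Summary:} When the timing of assessments in a trial may depend on the current outcome, the mean outcome curve can be studied under a range of exponential tilting assumptions. Existing theory provides particular influence functions for the parameters of this curve, under positivity and non-future dependence assumptions. We remove both assumptions and find every influence function, for a general link. We give a necessary and sufficient condition for an influence function to exist, and we obtain the semiparametric efficiency bound from a linear integral equation in time. Under a moment condition on the inverse weights, a cross-fitted estimator attains the bound. It uses the same two fitted models as existing estimators and the usual product-rate condition. The variance of the existing estimators can exceed the bound by an arbitrarily large factor. We also show that non-future dependence has to be removed if the sensitivity parameter is to vary: for bounded outcomes that satisfy persistence and support conditions, a given observed-data distribution is compatible with non-future dependence for at most one value of that parameter.

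\section{Introduction}

Participants in a randomized trial are seldom assessed exactly when the protocol says they should be. If their health affects when they are seen, then the outcomes recorded near a target time can misrepresent the population at that time. Inverse intensity weighting \citep{lin2004} corrects for the part of this dependence that is explained by earlier study data. The remaining part calls for a sensitivity analysis.

\citet{smith2024} developed such an analysis in continuous time. They linked unobserved to observed outcomes by an exponential tilt with sensitivity parameter $\alpha$, and they modeled the mean outcome in each arm as $\mu(t)=B(t)'\beta$. Their main theorem gives one influence function for $\beta$, which leads to an augmented inverse intensity-weighted estimator. The theorem also assumes positivity and non-future dependence. The latter says that, given the observed past and the current outcome, assessment is unrelated to the rest of the outcome and covariate paths. \citet{redd2025} provided software, and listed reweighting of the influence function over time among the extensions still needed. \citet{gao2026} allowed a general link function and derived two influence functions, again under positivity and non-future dependence. \citet{yiu2023} proposed a related analysis based on balancing weights, and they too assume non-future dependence. The theorems of \citet{smith2024} and \citet{gao2026} do not say what other influence functions exist, or how precisely $\beta$ can be estimated.

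Here we answer both questions using only the tilting assumption, the mean model, and a regularity condition. Theorem \ref{thm:IF} describes all influence functions and identifies the efficient one. Theorem \ref{thm:est} gives an estimator that attains the bound. This estimator remains valid under the assumptions of the earlier papers, where its asymptotic variance is never larger than that of their estimators and can be smaller by any factor. Theorem \ref{thm:alpha} shows that, for a broad class of observed-data distributions, non-future dependence determines $\alpha$. For these distributions, results that assume non-future dependence apply to at most one of the values of $\alpha$ examined in a sensitivity analysis.

Several ideas come from earlier work. Our model is a continuous-time counterpart of that of \citet{vansteelandt2007}, who condition only on the observed past. The unbiasedness calculation of \citet{yiu2023} likewise makes no use of the future. Our weights are optimal in the sense of the generalized method of moments \citep{hansen1982,chamberlain1987}, applied to a continuum of moments \citep{carrasco2000}, and we use cross-fitting as in \citet{chernozhukov2018}. The main step in the lower bound is the construction of submodels in which the mean model holds exactly at every time. Theorem \ref{thm:alpha} is related to identification by shadow variables \citep{dhault2010,miao2016}. In discrete time, other outcomes are known to identify outcome-dependent nonresponse under rank or completeness conditions \citep{ma2003,li2023}; see also \citet{diaz2026}. Our proof instead uses the behavior of the outcome over short time intervals.

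Section 2 sets out notation and Section 3 states the assumptions. Section 4 contains the efficiency bound and the estimator. Section 5 treats non-future dependence, and Section 6 is a discussion. Proofs are in the Appendix.

\section{Background}

\subsection{Setting and notation}

We work within one treatment arm, with follow-up period $[0,\tau]$ and no dropout. Let $W$ be the baseline data. Let $Z(t)=(Y(t),X(t))$ be the outcome and covariates at time $t$, with generic value $z=(y,x)$ in a Euclidean space. Post-baseline assessments occur at times $T_1<T_2<\cdots$, with counting process $N$. The observed data $O$ consist of $W$ and the pairs $(T_k,Z(T_k))$, and $\Ob(t)$ is the part of $O$ recorded strictly before $t$. The target is $\mu(t)=E\{Y(t)\}$ on an interval $\T=[t_1,t_2]$. A prime denotes a transpose, and $C$ is a finite constant that may change from line to line. Deterministic functions on $\T$ are extended by zero outside $\T$, and $\|\cdot\|_q$ is the norm of $L^q(\T)$.

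\subsection{The observed-data distribution}

Let $\lambda_t$ be the intensity of $N$ given $\Ob(t)$. Let $F_t(dz)$ be the distribution of the data recorded at an assessment at time $t$, given $\Ob(t)$. Both are measurable functions of $(t,\Ob(t))$; we suppress the second argument here and in similar quantities. The law $P$ of $O$ is determined by the law $P_W$ of $W$ and by $\nu_t(dz)=\lambda_tF_t(dz)$. Throughout, $\lambda_t$ is assumed to be bounded above by a constant. For a distribution $G$ we write $G(f)=\int f\,dG$.

\section{Sensitivity analysis framework and models}

\subsection{The tilting assumption}

The assumptions are numbered as in \citet{smith2024}.

\begin{assumption}[Tilting]\label{a:tilt}
Whenever $\lambda_t>0$, the quantity $c_t=F_t(e^{\alpha y})$ is finite, and the distribution of $Y(t)$ given $\Ob(t)$ is the outcome marginal of $G_t(dz)=e^{\alpha y}F_t(dz)/c_t$.
\end{assumption}

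An assessment at a fixed time has probability zero, so this is also the outcome distribution among participants not assessed at $t$. Where $\lambda_t=0$ the assumption is silent. There we let $G_t$ be the distribution of $Z(t)$ given $\Ob(t)$, which is unrestricted. Define
\[
m_t=G_t(y),\qquad r_t=\lambda_tc_t,\qquad \rho_t(y)=r_te^{-\alpha y},
\]
with $r_t=0$ where $\lambda_t=0$. Then $\nu_t(dz)=\rho_t(y)G_t(dz)$ and $\mu(t)=E(m_t)$. The function $\rho_t$ is the assessment intensity given the observed past and the current outcome.

\begin{proposition}\label{prop:sat}
Fix $\alpha$. Take any $(P_W,\lambda,F)$ with $\lambda$ bounded and $c_t$ finite, and any choice of $G_t$ where $\lambda_t=0$. These quantities arise from a joint law of the outcome and assessment processes that satisfies Assumption \ref{a:tilt}, and in which the intensity given $\Ob(t)$ and $Y(t)$ is $\rho_t\{Y(t)\}$.
\end{proposition}

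\noindent The proof is in Appendix A.1. Thus Assumption \ref{a:tilt} cannot be refuted by the data at any $\alpha$ for which $c_t$ is finite.

\subsection{Additional assumptions}

\begin{assumption}[Positivity]\label{a:pos}
The function $\rho_t(y)$ is bounded away from zero, uniformly over $t\in\T$, outcomes and observed pasts.
\end{assumption}

\begin{assumption}[Marginal mean]\label{a:mean}
For $t\in\T$, $\mu(t)=\ell\{B(t)'\beta\}$ with $\beta\in\mathbb{R}^p$. The known function $B$ is bounded, and $V=\int_\T BB'\,dt$ is invertible. The known inverse link $\ell$ is twice continuously differentiable, with derivative $\dot\ell>0$.
\end{assumption}

\begin{assumption}[Non-future dependence]\label{a:nfd}
Let $L$ consist of $W$ and the jointly measurable process $\{Z(t):0\le t\le\tau\}$. The intensity of $N$ given $\Ob(t)$ and $L$ depends only on $t$, $\Ob(t)$ and $Y(t)$.
\end{assumption}

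Assumption \ref{a:mean} is the mean model of \citet{gao2026}, and the identity link gives that of \citet{smith2024}. We write $\dot\mu(t;\beta)=\dot\ell\{B(t)'\beta\}B(t)$, and $\dot\mu(t)$ for its value at the true $\beta$. Theorems \ref{thm:IF} and \ref{thm:est} do not use Assumptions \ref{a:pos} and \ref{a:nfd}. They use the following condition on the true distribution, whose second part says that the observed past does not predict the outcome perfectly.

\begin{condR}
$\sup_{t\in\T}E\{Y(t)^2\}<\infty$, and $d(t)=E|Y(t)-m_t|$ is bounded away from zero on $\T$.
\end{condR}

\section{Estimation}

\subsection{Influence functions and the efficiency bound}

Let $u_t(y)=(y-m_t)/\rho_t(y)$, and let
\[
D(t)=E\left[\frac{\{Y(t)-m_t\}^2}{\rho_t\{Y(t)\}}\right]\in(0,\infty].
\]
We use the conventions $0/0=0\cdot\infty=0$ and $a/0=\infty$ for $a>0$. By the Cauchy--Schwarz inequality $D(t)\ge d(t)^2/\sup\lambda$, so $D$ is bounded away from zero under Condition R. Let $\Hs\subset L^2(\T)$ be the Hilbert space of functions $w$ with $\|w\|_D^2=\int_\T w^2D\,dt<\infty$. Its elements vanish outside $\T_0=\{t\in\T:D(t)<\infty\}$. For $w\in\Hs$, and componentwise for $w\in\Hs^p$, define
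\begin{equation}\label{eq:psi}
\Psi_w=\int_\T w(t)\,u_t\{Y(t)\}\,dN(t)+\int_\T w(t)\,m_t\,dt,\qquad
\varphi_w=\Psi_w-\int_\T w\mu\,dt .
\end{equation}
Define the symmetric kernel
\[
K(s,t)=\Cov(m_s,m_t)+\kappa(s\wedge t,s\vee t),\qquad
\kappa(s,t)\,ds=E\big[m_t\,u_s\{Y(s)\}\,dN(s)\big]\quad(s<t).
\]
The term $\kappa$ measures how a residual observed at time $s$ moves the prediction for time $t$. Its existence is checked in Appendix A.3.

\begin{theorem}\label{thm:IF}
Consider the model defined by Assumptions \ref{a:tilt} and \ref{a:mean}, at a distribution that satisfies Condition R.
\begin{enumerate}[(a)]
\item The influence functions for $\beta$ are exactly the $\varphi_w$ with $w\in\Hs^p$ and $\int_\T w\dot\mu'\,dt=I_p$. One exists if and only if $\int_{\T_0}BB'\,dt$ is invertible.
\item There is a unique $w^*\in\Hs^p$ such that
\begin{equation}\label{eq:fred}
D(t)\,w^*(t)+\int_{\T_0}K(s,t)\,w^*(s)\,ds=\dot\mu(t)\qquad\text{for almost all }t\in\T_0 .
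\end{equation}
\item Suppose $\int_{\T_0}BB'\,dt$ is invertible. Then $\I=\int_\T w^*\dot\mu'\,dt$ is positive definite. The efficient influence function is $\varphi_{w_\eff}$, where $w_\eff=\I^{-1}w^*$, and the efficiency bound is $\I^{-1}$. Every influence function $\varphi_w$ satisfies
\[
\Var(\varphi_w)=\I^{-1}+\Var(\varphi_{w-w_\eff}),
\]
and the last term is zero only if $w=w_\eff$ almost everywhere.
\end{enumerate}
The same conclusions hold if Assumption \ref{a:pos} is added to the model.
\end{theorem}

\noindent The proof is in Appendix A.3. Part (a) covers studies with gaps in the assessment times, since times at which nobody can be assessed lie outside $\T_0$.

The influence function of \citet{smith2024} is the case $w=V^{-1}B$ with the identity link. Those of \citet{gao2026} are the cases $w=V^{-1}B/\dot\ell(B'\beta)$ and $w=(\int_\T B\dot\mu'\,dt)^{-1}B$. These weights do not depend on how often participants are assessed, whereas \eqref{eq:fred} discounts times at which $D$ is large. The difference can be substantial even when all four assumptions hold.

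\begin{proposition}\label{prop:gain}
Let $\T=[0,\tau]=[0,1]$, $\alpha=0$ and $B\equiv1$, with the identity link. Let $Y(t)=U$ for $t>0$, where $U$ is bounded, is independent of $W$, and has variance $\sigma_U^2>0$. Suppose there are no covariates, and let $N$ be an independent Poisson process whose rate $\lambda_t$ is bounded above and away from zero. Put $\Lambda_t=\int_0^t\lambda_s\,ds$. Then Assumptions \ref{a:tilt}--\ref{a:nfd} hold, the three weights above all equal $1$, and
\[
\Var(\varphi_1)=\sigma_U^2\Big(1+\int_0^1\frac{e^{-\Lambda_t}}{\lambda_t}\,dt\Big),\qquad
\I^{-1}=\frac{\sigma_U^2}{1-e^{-\Lambda_1}},\qquad
w_\eff(t)=\frac{\lambda_te^{\Lambda_t}}{e^{\Lambda_1}-1}.
\]
If $\lambda_t=\epsilon$ on $[0,1/2]$ and $\lambda_t=1$ afterwards, the ratio of $\Var(\varphi_1)$ to $\I^{-1}$ tends to infinity as $\epsilon\to0$.
\end{proposition}

\noindent The proof is in Appendix A.1.

\subsection{Estimation of the mean outcome under $\alpha$}

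No model for $D$ or $K$ is needed. Split the $n$ independent participants at random into three folds of equal size, up to rounding, and let $\mathbb{P}_j$ denote the average over fold $j$. Divide $\T$ into $J$ intervals of equal length. Let $e(t)\in\mathbb{R}^J$ be the vector of their indicators, each scaled to have unit norm in $L^2(\T)$.

\begin{enumerate}[1.]
\item On fold 1, obtain estimates $\wh r_t$ and $\wh m_t$, for example from fitted models for $\lambda_t$ and $F_t$. Let $\wh\Psi_w$ be $\Psi_w$ with $r$ and $m$ replaced by these estimates.
\item On fold 2, solve $\int_\T B\,\ell(B'\wt\beta)\,dt=\mathbb{P}_2\wh\Psi_B$ for a preliminary estimate $\wt\beta$.
\item Let $\wh\Sigma$ be the sample covariance matrix of $\wh\Psi_e$ in fold 2, and let $\wh Q=\int_\T e(t)\dot\mu(t;\wt\beta)'\,dt$. Set
\[
\wh\I=\wh Q'\wh\Sigma^{-1}\wh Q,\qquad \wh w(t)=\wh\I^{-1}\wh Q'\wh\Sigma^{-1}e(t).
\]
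\item On fold 3, compute $\wt\beta+\mathbb{P}_3\wh\Psi_{\wh w}-\int_\T\wh w\,\ell(B'\wt\beta)\,dt$.
\end{enumerate}

Let $\wh\beta$ be the average of the results of Step 4 over the three cyclic rotations of the folds, and let $\wh\mu(t)=\ell\{B(t)'\wh\beta\}$. If Step 2 has no solution or a matrix is singular, $\wh\beta$ may be defined arbitrarily. Under the conditions below this happens with probability tending to zero.

\subsection{Large-sample distribution of $\wh\beta$}

Define the estimation errors
\[
\epsilon_r^2=E\int_\T(r_t/\wh r_t-1)^2\,dt,\qquad \epsilon_m^2=E\int_\T(\wh m_t-m_t)^2\,dt,
\]
where the expectation is over a new participant, with the fitted functions held fixed.

\begin{theorem}\label{thm:est}
Suppose that Assumption \ref{a:tilt} and Condition R hold, and that:
\begin{enumerate}[(i)]
\item $G_t\{(1+y^4)(1+\rho_t^{-3})\}\le C$ for all $t\in\T$ and all observed pasts;
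\item $|\wh m_t|\le C$ and $1/C\le r_t/\wh r_t\le C$ for all $t\in\T$ and all observed pasts;
\item $\epsilon_r+\epsilon_m=o_P(1)$ and $\epsilon_r\epsilon_m=o_P(n^{-1/2})$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(a)]
\item For each fixed bounded $w$, the average of $\mathbb{P}_3\wh\Psi_w$ over the three rotations equals $\int_\T w\mu\,dt+n^{-1}\sum_i\varphi_w(O_i)+o_P(n^{-1/2})$.
\item If also Assumption \ref{a:mean} holds, $J\to\infty$ and $J=O(n^{1/3})$, then $\wh\I\to\I$ in probability and
\[
\sqrt n\,(\wh\beta-\beta)=\frac1{\sqrt n}\sum_{i=1}^n\varphi_{w_\eff}(O_i)+o_P(1)\ \Rightarrow\ N(0,\I^{-1}).
\]
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix A.4. Condition (i) follows from Assumption \ref{a:pos} when the outcome is bounded, and it also allows unbounded outcomes such as counts. Condition (iii) is the product-rate condition that underlies Theorem 2 of \citet{smith2024}. Estimating the weights requires no faster rate and no smoothness of $w^*$.

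Part (b) gives Wald intervals for $\mu(t)$, with estimated variance $n^{-1}\dot\mu(t;\wh\beta)'\wh\I^{-1}\dot\mu(t;\wh\beta)$. For a difference between arms, the two variances are added. Part (a), with $w=V^{-1}B$, shows that the cross-fitted version of the estimator of \citet{smith2024} is valid without Assumption \ref{a:nfd}.

\section{Sensitivity parameter values allowed by non-future dependence}

Under Assumption \ref{a:nfd}, inverse weighting at time $s$ must make the assessed participants representative with respect to later outcomes as well as $Y(s)$. Later outcomes are partly observed, so this requirement restricts $P$. We show that the restriction can determine $\alpha$.

A superscript $\varnothing$ refers to an observed past with no post-baseline assessment. A superscript $(s,z_0)$ refers to a past with exactly one, made at time $s$ and recording $z_0=(y_0,x_0)$. Dependence on $W$ is suppressed. We write $m_t(\alpha)$ for the mean outcome under $F_t$ tilted by $\alpha$.

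\begin{theorem}\label{thm:alpha}
Suppose that the outcome takes values in $[y_L,y_U]$, where $-\infty<y_L<y_U<\infty$, and let $\alpha_1<\alpha_2$. Suppose there is a nonempty open interval of times on which the following hold, for all $s<t$ in the interval and all $W$ and $z_0$:
\begin{enumerate}[(i)]
\item $\lambda_t^\varnothing>0$ and $\lambda_t^{s,z_0}>0$;
\item $y_L$ and $y_U$ belong to the support of the outcome under $F_t^\varnothing$;
\item for $\alpha=\alpha_1$ and $\alpha=\alpha_2$,
\[
-C(t-s)(y_0-y_L)\le m_t^{s,z_0}(\alpha)-y_0\le C(t-s)(y_U-y_0).
\]
\end{enumerate}
Then $P$ cannot be generated both by a law satisfying Assumptions \ref{a:tilt} and \ref{a:nfd} at $\alpha_1$ and by a law satisfying them at $\alpha_2$.
\end{theorem}

\noindent The proof is in Appendix A.5. All three conditions concern only the observed-data distribution. Condition (iii) is a form of persistence: shortly after an assessment, the predicted outcome is close to the value just recorded. It holds for every $\alpha$ if
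\begin{equation}\label{eq:persist}
F_t^{s,z_0}(y\ne y_0)\le C(t-s),
\end{equation}
because tilting changes probabilities by a bounded factor. So under (i), (ii) and \eqref{eq:persist}, at most one real $\alpha$ is compatible with Assumption \ref{a:nfd}.

For example, let $Y$ be an irreducible continuous-time Markov chain on a finite set of at least two scores. Let $W=Y(0)$, and let assessments occur with intensity $e^{-\alpha_0Y(t)}$ given the whole path. Conditions (i), (ii) and \eqref{eq:persist} hold. By Proposition \ref{prop:sat} the resulting data are compatible with Assumption \ref{a:tilt} at every $\alpha$. By Theorem \ref{thm:alpha} they are compatible with Assumptions \ref{a:tilt} and \ref{a:nfd} together only at $\alpha_0$.

\section{Discussion}

Non-future dependence is not needed for influence function-based inference in this problem, and imposing it can prevent $\alpha$ from serving as a sensitivity parameter. Without it, the only freedom in choosing an influence function is a weight function of time. The best weight can be estimated from quantities that an augmented inverse intensity-weighted analysis already computes.

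Our results have several limits. We have not determined the efficiency bound in the smaller model that imposes Assumption \ref{a:nfd} at a known $\alpha$. It may be less than $\I^{-1}$, although any further gain would rest on the restrictions behind Theorem \ref{thm:alpha}. Attainment of our bound is proved under the moment condition of Theorem \ref{thm:est}, which is stronger than what Theorem \ref{thm:IF} needs. Theorem \ref{thm:alpha} does not cover outcomes with independent measurement error, for which persistence fails. The bound is arm-specific and does not use the equality of baseline distributions across arms. We have not studied dropout or finite-sample performance.

Finally, the gain from optimal weighting relies on Assumption \ref{a:mean}, which is itself a testable restriction at each $\alpha$. If the mean model is only an approximation, different weights estimate different summaries of $\mu$. Theorem \ref{thm:est}(a) then gives inference for any prespecified summary $\int_\T w\mu\,dt$ with bounded $w$.

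\section*{Appendix A: Theory}

\subsection*{Appendix A.1: Proofs of propositions}

\begin{proof}[Proof of Proposition \ref{prop:sat}]
Draw $W$ from $P_W$ and proceed from one assessment to the next. Let $s_0$ be the time of the latest assessment, or zero. Until the next one, $\lambda_t$ and $G_t$ are known functions of $t$. Let $Q_t$ be the quantile function of the outcome under $G_t$. Put $q_t(v)=\rho_t\{Q_t(v)\}$, so that $\int_0^1q_t(v)\,dv=\lambda_t$.

Start a process $\xi$ at time $s_0$ from a fresh uniform variable on $(0,1)$. At the points of an auxiliary Poisson process with rate $\lambda_t$, redraw it from the density $q_t/\lambda_t$. Set $Y(t)=Q_t(\xi_{t-})$, and let the next assessment have hazard $q_t(\xi_{t-})$. At that assessment, draw the covariates from $F_t$ given the outcome.

Let $p_t(v)$ be the density of $\xi_t$ jointly with the event of no assessment in $(s_0,t]$, and let $\bar p_t=\int_0^1p_t(v)\,dv$. Conditioning on the last redraw gives
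\[
p_t(v)=e^{-\int_{s_0}^t\{q_a(v)+\lambda_a\}da}+\int_{s_0}^t\bar p_s\,q_s(v)\,e^{-\int_s^t\{q_a(v)+\lambda_a\}da}\,ds .
\]
Integrating over $v$ gives a linear Volterra equation for $\bar p$ with bounded kernel, so the solution is unique. Substitution shows that it is $p_t(v)=\exp(-\int_{s_0}^t\lambda_a\,da)$ for almost all $v$. Hence $\xi_{t-}$ is uniform given $\Ob(t)$. It follows that $Y(t)$ has the required conditional distribution, and that the observed marked intensity is $\rho_tG_t=\nu_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
The four assumptions are immediate. We have $m_t=E(U)$ for $t\le T_1$ and $m_t=U$ afterwards, so Condition R holds and
\[
\varphi_w=\{U-E(U)\}\Big\{\frac{w(T_1)}{\lambda_{T_1}}+\int_{T_1}^1w\,dt\Big\}1(T_1\le1).
\]
The density of $T_1$ is $\lambda_te^{-\Lambda_t}$, and integration by parts gives the formula for $\Var(\varphi_1)$. Let $v(t)=\sigma_U^{-2}\lambda_te^{\Lambda_t-\Lambda_1}$. Then $\varphi_v=\sigma_U^{-2}\{U-E(U)\}1(T_1\le1)$, and for every $w\in\Hs$,
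\[
E(\varphi_v\varphi_w)=\int_0^1w(t)\{e^{-\Lambda_t}+(1-e^{-\Lambda_t})\}\,dt=\int_0^1w\,dt .
\]
By the weak form \eqref{eq:weak} of equation \eqref{eq:fred}, $w^*=v$. The remaining formulas follow from $\I=\int_0^1v\,dt$. For the stated rate, $\Var(\varphi_1)\ge\sigma_U^2e^{-\epsilon/2}/(2\epsilon)$ and $\I^{-1}\le\sigma_U^2/(1-e^{-1/2})$.
\end{proof}

\subsection*{Appendix A.2: Martingales and Volterra operators}

Call a function $g_t(z)$ predictable if it is a measurable function of $(t,z,\Ob(t))$, and write
\[
M(g)=\sum_kg_{T_k}\{Z(T_k)\}-\int_0^\tau\nu_t(g_t)\,dt .
\]
We use the following standard facts about marked point processes \citep{jacod1975}.

\begin{enumerate}
\item[(M1)] If $E\int\nu_t(g_t^2)\,dt<\infty$, then $M(g)$ is the final value of a square-integrable martingale that starts at zero. For two such functions, $E\{M(g)M(k)\}=E\int\nu_t(g_tk_t)\,dt$.
\item[(M2)] Every $R\in L^2(P)$ equals $E(R\mid W)+M(k)$ for some such predictable function $k$.
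\item[(M3)] Let $a(W)$ have mean zero, and let $|a|\le1/2$ and $|g|\le1/2$. The law with baseline distribution $(1+a)P_W$ and marked intensity $(1+g_t)\nu_t$ has density
\[
\mathcal{L}(a,g)=\{1+a(W)\}\prod_k\big[1+g_{T_k}\{Z(T_k)\}\big]\exp\Big\{-\int_0^\tau\nu_t(g_t)\,dt\Big\}
\]
with respect to $P$.
\end{enumerate}

Since $\lambda$ is bounded, $N(\tau)$ is stochastically smaller than a Poisson variable and has all exponential moments. We write $\|\cdot\|_P$ for the norm of $L^2(P)$, and $\mathcal{B}$ for the space of bounded Borel functions on $\T$ with the supremum norm.

\begin{lem}\label{lem:volt}
Let $\Vo\theta=f\theta+\mathcal{U}\theta$, where $1/C\le f(t)\le C$ and $\mathcal{U}$ is linear with $|\mathcal{U}\theta(t)|^2\le C\int_{t_1}^t\theta^2\,ds$ for all $t\in\T$. Then $\Vo$ is invertible on $\mathcal{B}$ and on $L^2(\T)$. The norms of the inverses are bounded in terms of $C$ and $t_2-t_1$.
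\end{lem}

\begin{proof}
Let $\mathcal{U}_1\theta=-(\mathcal{U}\theta)/f$. By induction, $|\mathcal{U}_1^k\theta(t)|^2\le C^{3k}(t-t_1)^{k-1}\|\theta\|_2^2/(k-1)!$ for $k\ge1$. Hence $\sum_{k\ge0}\mathcal{U}_1^k$ converges in operator norm on both spaces. The inverse of $\Vo$ is $v\mapsto\sum_{k\ge0}\mathcal{U}_1^k(v/f)$.
\end{proof}

\subsection*{Appendix A.3: Derivation of the efficient influence function}

\begin{proof}[Proof of Theorem \ref{thm:IF}]\

\underline{Part 1: the derivative of the mean curve.}
For $(a,g)$ as in (M3), replace $P_W$, $G_t$ and $r_t$ by
\[
(1+a)P_W,\qquad \frac{(1+g_t)G_t}{1+G_t(g_t)},\qquad r_t\{1+G_t(g_t)\}.
\]
This multiplies $\nu_t$ by $1+g_t$. By Proposition \ref{prop:sat}, the result comes from a law that satisfies Assumption \ref{a:tilt}. Assumption \ref{a:pos} is preserved if it holds, because $\rho_t$ changes by a factor between $1/2$ and $3/2$. The new mean curve is
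\[
\mu_{a,g}(t)=E\left[\mathcal{L}(a,g)\left\{m_t+\frac{G_t\{(y-m_t)g_t\}}{1+G_t(g_t)}\right\}\right].
\]
Consider derivatives of order at most two, in directions of unit supremum norm. Those of $\mathcal{L}$ are bounded by $C\{1+N(\tau)\}^2(3/2)^{N(\tau)}$, and those of the factor in braces are bounded by $CG_t(|y|)$. Both bounds are in $L^2(P)$, uniformly in $t$. Therefore $(a,g)\mapsto\mu_{a,g}\in\mathcal{B}$ is continuously Fr\'echet differentiable near zero. Its derivative at zero is
\begin{equation}\label{eq:A}
A(a,g)(t)=E\big[G_t\{(y-m_t)g_t\}\big]+E\{m_tS(a,g)\},\qquad S(a,g)=a(W)+M(g).
\end{equation}
The same bounds show that $\mathcal{L}$ is differentiable in $L^2(P)$, with score $S(a,g)$.

Let $\sigma_t(z)=\operatorname{sign}(y-m_t)$, and define $\Vo\theta=A(0,\theta\sigma)$ for deterministic $\theta$. Martingale increments from time $t$ onward are uncorrelated with $m_t$, so
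\[
\Vo\theta(t)=d(t)\theta(t)+E\{m_tM(1_{[t_1,t)}\theta\sigma)\}.
\]
By (M1), $\|M(\theta\sigma)\|_P\le C\|\theta\|_2$. The Cauchy--Schwarz inequality and Condition R now verify the hypotheses of Lemma \ref{lem:volt}. Hence $\Vo$ is invertible on $\mathcal{B}$ and on $L^2(\T)$.

\medskip
\underline{Part 2: submodels that satisfy the mean model exactly.}
We use the submodels $(a_\epsilon,g_\epsilon)=\epsilon(a,g)+o(\epsilon)$, with $(a,g)$ bounded and the remainder taken in supremum norm, along which Assumption \ref{a:mean} holds with $\beta_\epsilon=\beta+\epsilon b+o(\epsilon)$. An influence function is a mean-zero $\varphi\in L^2(P)^p$ such that $E\{\varphi S(a,g)\}=b$ for all these submodels. We claim that a submodel with given $(a,g,b)$ exists if and only if
\begin{equation}\label{eq:tangent}
A(a,g)=\dot\mu'b\quad\text{on }\T .
\end{equation}
Necessity follows by differentiation. For sufficiency, define
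\[
\Phi(\epsilon,\theta)=\mu_{\epsilon a,\,\epsilon g+\theta\sigma}-\ell\{B'(\beta+\epsilon b)\}.
\]
This is a continuously differentiable map from a neighborhood of zero in $\mathbb{R}\times\mathcal{B}$ into $\mathcal{B}$. At zero we have $\Phi=0$, $\partial_\epsilon\Phi=0$ by \eqref{eq:tangent}, and $\partial_\theta\Phi=\Vo$. The implicit function theorem gives $\theta_\epsilon=o(\epsilon)$ with $\Phi(\epsilon,\theta_\epsilon)=0$. Then $(\epsilon a,\epsilon g+\theta_\epsilon\sigma)$ is the required submodel.

\medskip
\underline{Part 3: the set of influence functions.}
Let $w\in\Hs$. Then $w(t)(y-m_t)=0$ almost everywhere on $\{\rho_t=0\}$, with respect to $dP\,dt\,G_t(dz)$. Also $\nu_t(u_t)=0$ and $E\int w^2\nu_t(u_t^2)\,dt=\|w\|_D^2$. Hence
\begin{equation}\label{eq:mart}
\varphi_w=M(wu)+\int_\T w(t)\{m_t-\mu(t)\}\,dt,\qquad \|M(wu)\|_P=\|w\|_D .
\end{equation}
By (M1) and \eqref{eq:A}, for all bounded $(a,g)$,
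\begin{equation}\label{eq:adj}
E\{\varphi_wS(a,g)\}=\int_\T w\,A(a,g)\,dt .
\end{equation}
Together with \eqref{eq:tangent}, this shows that $\varphi_w$ is an influence function whenever $w\in\Hs^p$ and $\int w\dot\mu'\,dt=I_p$.

Conversely, let $\varphi$ be an influence function. The map $f\mapsto E\{\varphi M(\sigma\Vo^{-1}f)\}$ is bounded on $L^2(\T)$, so it equals $\int wf\,dt$ for some $w\in L^2(\T)^p$. Taking $f=\dot\mu'b$ and using Part 2 gives $\int w\dot\mu'\,dt=I_p$. Next take any bounded $(a,g)$, and let $\theta=\Vo^{-1}A(a,g)\in\mathcal{B}$. Then $A(a,g-\theta\sigma)=0$, so Part 2 gives $E\{\varphi S(a,g-\theta\sigma)\}=0$. That is,
\[
E\{\varphi S(a,g)\}=\int_\T w\,A(a,g)\,dt .
\]
Put $R=\varphi-\int w(m-\mu)\,dt$. By \eqref{eq:A},
\[
E\{RS(a,g)\}=E\int w(t)\,G_t\{(y-m_t)g_t\}\,dt .
\]
Taking $g=0$ shows that $E(R\mid W)=0$, so $R=M(k)$ by (M2). Taking $a=0$ and using (M1),
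\[
E\int G_t\big[\{k_t\rho_t-w(t)(y-m_t)\}g_t\big]\,dt=0
\]
for all bounded predictable $g$. Hence $k_t\rho_t=w(t)(y-m_t)$ almost everywhere. It follows that $\int|w|^2D\,dt=E\int\nu_t(|k_t|^2)\,dt<\infty$ and $R=M(wu)$. Thus $w\in\Hs^p$ and $\varphi=\varphi_w$.

\medskip
\underline{Part 4: the efficient weight.}
Let $\Gamma(v,w)=E(\varphi_v\varphi_w)$ on $\Hs$. By continuity, \eqref{eq:adj} extends to $(a,g)=(0,\theta\sigma)$ with $\theta\in L^2(\T)$. Taking $\theta=\Vo^{-1}w$ gives
\[
\|w\|_2^2=E\{\varphi_wM(\theta\sigma)\}\le C\|\varphi_w\|_P\|w\|_2 .
\]
By \eqref{eq:mart}, $\|w\|_D\le\|\varphi_w\|_P+C\|w\|_2\le C\|\varphi_w\|_P$, and also $\|\varphi_w\|_P\le C\|w\|_D$. So $\Gamma$ is an inner product equivalent to that of $\Hs$. By the Riesz representation theorem there is a unique $w^*\in\Hs^p$ with
\begin{equation}\label{eq:weak}
E(\varphi_{w^*}\varphi_w)=\int_\T\dot\mu\,w\,dt\qquad\text{for all }w\in\Hs .
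\end{equation}

For each $t$, the functional $w\mapsto E\{m_tM(1_{[t_1,t)}wu)\}$ on $\Hs$ has norm at most $\|m_t\|_P$. It therefore equals $\int_{t_1}^tw(s)\kappa(s,t)\,ds$ for a function $\kappa$ with $\int_{\T_0}\kappa(s,t)^2/D(s)\,ds\le C$. This defines $\kappa$, which can be taken jointly measurable because $\Hs$ is separable. Expanding \eqref{eq:mart} gives
\[
\Gamma(v,w)=\int vwD\,dt+\iint v(s)K(s,t)w(t)\,ds\,dt,
\]
with absolutely convergent integrals. Thus \eqref{eq:fred} implies \eqref{eq:weak}. The converse follows on taking $w$ to be indicators of sets on which $D$ is bounded. This proves (b).

By \eqref{eq:weak}, $\I=\Var(\varphi_{w^*})$. So $b'\I b=0$ if and only if $b'w^*=0$. By \eqref{eq:weak} again, this holds if and only if $b'\dot\mu=0$ almost everywhere on $\T_0$. Since $\dot\ell>0$, $\I$ is invertible exactly when $\int_{\T_0}BB'\,dt$ is. If they are singular, there is $b\ne0$ with $\int w\dot\mu'b\,dt=0$ for all $w\in\Hs^p$, and no influence function exists. Otherwise $\varphi_{w_\eff}$ is an influence function. This completes (a).

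For any influence function $\varphi_w$, \eqref{eq:weak} gives $\Cov(\varphi_w,\varphi_{w_\eff})=\I^{-1}$. This yields the variance decomposition, and the case of equality follows from the equivalence of norms. The influence function of least variance is the efficient one. The scores in Part 2 form a linear space, so the convolution theorem \citep[Theorem 25.20]{vdv1998} applies: the limit law of any regular estimator is the convolution of $N(0,\I^{-1})$ with another distribution. This proves (c). The last statement of the theorem holds because all the submodels used preserve Assumption \ref{a:pos}.
\end{proof}

\subsection*{Appendix A.4: Large-sample distribution of $\wh\beta$}

\begin{proof}[Proof of Theorem \ref{thm:est}]
It suffices to treat one rotation of the folds. We condition on fold 1. No constant below depends on the fitted functions.

\medskip
\underline{Part 1: bias and continuity.}
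Let
\[
\wh u_t=\frac{r_t}{\wh r_t}\,\frac{y-\wh m_t}{\rho_t(y)},\qquad
\overline m_t=\wh m_t+\nu_t(\wh u_t)=m_t+\Big(\frac{r_t}{\wh r_t}-1\Big)(m_t-\wh m_t).
\]
Then $\wh\Psi_w=M(w\wh u)+\int w\overline m\,dt$. By (i) and (ii), $m_t$ and $\overline m_t$ are bounded, $\nu_t(|\wh u_t|^j)\le C$ for $j=1,\dots,4$, and
\[
\nu_t\{(\wh u_t-u_t)^2\}\le C\{(r_t/\wh r_t-1)^2+(\wh m_t-m_t)^2\}.
\]
Also $D$ is bounded, so $\Hs=L^2(\T)$. By (M1) and the Cauchy--Schwarz inequality, $\|\wh\Psi_w\|_P+\|\Psi_w\|_P\le C\|w\|_2$ and
\begin{equation}\label{eq:bias}
\Big|E\wh\Psi_w-\int w\mu\,dt\Big|\le\|w\|_\infty\,\epsilon_r\epsilon_m,\qquad
\|\wh\Psi_w-\Psi_w\|_P\le C\|w\|_\infty(\epsilon_r+\epsilon_m).
\end{equation}
Chebyshev's inequality on an independent fold now gives (a).

Assume the conditions of (b) from here on. The map $b\mapsto\int B\,\ell(B'b)\,dt$ has a positive definite Jacobian everywhere, so it is one-to-one with a smooth local inverse. The argument for (a), applied to fold 2 with $w=B$, shows that $\wt\beta$ exists with probability tending to one and that $\wt\beta-\beta=O_P(n^{-1/2})$.

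\medskip
\underline{Part 2: the covariance form at the fitted functions.}
Let $\wh\Gamma(v,w)=\Cov(\wh\Psi_v,\wh\Psi_w)$ and $\wh D(t)=E\{\nu_t(\wh u_t^2)\}\le C$. Since $G_t(|y-m_t|)\le2G_t(|y-\wh m_t|)$, the Cauchy--Schwarz inequality gives $\wh D(t)\ge d(t)^2/C$. So $\wh D$ is bounded away from zero. Because $\overline m$ is bounded and $E|M(w\wh u)|\le C\|w\|_1$,
\begin{equation}\label{eq:off}
\Big|\wh\Gamma(v,w)-\int vw\wh D\,dt\Big|\le C\|v\|_1\|w\|_1 .
\end{equation}
The same inequality holds for $\Gamma$ and $D$. Using it in \eqref{eq:weak}, with $w$ an arbitrary indicator, shows that $w^*$ is bounded.

Next, $\Cov\{\wh\Psi_w,M(\theta\wh u)\}=\int w\,\wh\Vo\theta\,dt$, where
\[
\wh\Vo\theta(t)=\wh D(t)\theta(t)+E\{\overline m_tM(1_{[t_1,t)}\theta\wh u)\}.
\]
Lemma \ref{lem:volt} applies to $\wh\Vo$. Taking $\theta=\wh\Vo^{-1}w$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:coer}
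\wh\Gamma(w,w)\ge\|w\|_2^2/C .
\end{equation}

\medskip
\underline{Part 3: the estimated weights.}
Let $H_t$ be one plus the sum of $|\wh u|$ over the assessments in $[t_1,t]$. The bounds on $\nu_t(|\wh u_t|^j)$ show that the compensator of $H_t^4$ has density at most $CH_t^4$. Localization and Gronwall's inequality give $E(H_{t_2}^4)\le C$. Since $|\wh\Psi_e|\le C\sqrt J\,H_{t_2}$, we have $E|\wh\Psi_e|^4\le CJ^2$. Also $|E\wh\Psi_e|\le C$ by Bessel's inequality. Let $\Sigma=\Var(\wh\Psi_e)$. Chebyshev's inequality in the Frobenius norm yields
\[
\|\wh\Sigma-\Sigma\|=O_P(J/\sqrt n)=o_P(1)
\]
in operator norm. By \eqref{eq:coer}, $\|\wh\Sigma^{-1}\|=O_P(1)$.

Fix a coordinate $j$. Let $x$ be the $j$th column of $\wh\Sigma^{-1}\wh Q$, and define the step functions $\wh v=x'e$ and $\zeta=x'(\Sigma-\wh\Sigma)e$. Then
\[
\|\wh v\|_2=O_P(1),\qquad \|\zeta\|_2=O_P(J/\sqrt n),\qquad \|\zeta\|_\infty\le C\sqrt J\,\|\zeta\|_2=O_P(1).
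\]
The last bound uses $J=O(n^{1/3})$. For every step function $f$ on the partition, the definition of $x$ gives
\begin{equation}\label{eq:gal}
\wh\Gamma(\wh v,f)=\int\{\dot\mu_j(t;\wt\beta)+\zeta(t)\}f(t)\,dt .
\end{equation}
Take $f$ to be the indicator of one interval. By \eqref{eq:off} and the lower bound on $\wh D$,
\[
\|\wh v\|_\infty\le C\{\|\dot\mu_j(\cdot\,;\wt\beta)\|_\infty+\|\zeta\|_\infty+\|\wh v\|_1\}=O_P(1).
\]

Now let $v_J$ be the step function obtained by averaging $w_j^*$ over each interval, so that $\|v_J-w_j^*\|_2\to0$. Take $f=\wh v-v_J$, which satisfies $\|f\|_\infty=O_P(1)$. By \eqref{eq:gal} and \eqref{eq:weak},
\[
\wh\Gamma(f,f)=\int\{\dot\mu_j(t;\wt\beta)-\dot\mu_j(t)+\zeta(t)\}f(t)\,dt+(\Gamma-\wh\Gamma)(w_j^*,f)+\wh\Gamma(w_j^*-v_J,f).
\]
The first and third terms are $o_P(1)$. The second is $o_P(1)$ by \eqref{eq:bias}, because $w_j^*$ is bounded and $\|f\|_\infty=O_P(1)$. By \eqref{eq:coer}, $\|f\|_2=o_P(1)$. Hence $\wh Q'\wh\Sigma^{-1}e$ converges to $w^*$ in $L^2(\T)$, in probability. It follows that
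\[
\wh\I=\I+o_P(1),\qquad \|\wh w-w_\eff\|_2=o_P(1),\qquad \|\wh w\|_\infty=O_P(1).
\]

\medskip
\underline{Part 4: the update.}
The result of Step 4, minus $\beta$, equals
\[
\Big[\wt\beta-\beta-\int\wh w\,\{\ell(B'\wt\beta)-\mu\}\,dt\Big]+\Big[E\wh\Psi_{\wh w}-\int\wh w\mu\,dt\Big]+\big[\mathbb{P}_3\wh\Psi_{\wh w}-E\wh\Psi_{\wh w}\big],
\]
where the expectations are conditional on folds 1 and 2. By construction $\int\wh w(t)\dot\mu(t;\wt\beta)'\,dt=I_p$, so Taylor's theorem shows that the first bracket is $O_P(n^{-1})$. The second is $o_P(n^{-1/2})$ by \eqref{eq:bias} and (iii). Finally,
\[
\|\wh\Psi_{\wh w}-\Psi_{w_\eff}\|_P\le C\|\wh w\|_\infty(\epsilon_r+\epsilon_m)+C\|\wh w-w_\eff\|_2=o_P(1).
\]
Fold 3 is independent of folds 1 and 2, so the third bracket is $\mathbb{P}_3\varphi_{w_\eff}+o_P(n^{-1/2})$. Averaging over the rotations and applying the central limit theorem proves (b).
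\end{proof}

\subsection*{Appendix A.5: Identification of $\alpha$ under non-future dependence}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Suppose that both laws exist. We condition on $W$ throughout, discarding a null set, and take $s<t$ in the given interval. Write $h=t-s$ and $\eta=\alpha_2-\alpha_1$.

\medskip
\underline{Part 1: short-time variation.}
The derivative of $m_t^{s,z_0}(\alpha)$ in $\alpha$ is the variance of the outcome under the tilted distribution. By (iii), the integral of this variance over $[\alpha_1,\alpha_2]$ is at most $Ch$. The tilted distributions in this range have densities with respect to one another that are bounded above and below. Their variances are therefore comparable. Using (iii) once more, we obtain at both $\alpha_1$ and $\alpha_2$
\begin{equation}\label{eq:short}
G_t^{s,z_0}\{(y-y_0)^2\}\le Ch .
\end{equation}

\medskip
\underline{Part 2: an identity implied by Assumption \ref{a:nfd}.}
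Work under either law, with its own value of $\alpha$. By Assumption \ref{a:nfd}, $\nu_t$ equals the distribution of $Z(t)$ given $\Ob(t)$, multiplied by the intensity given $\Ob(t)$ and $L$. Assumption \ref{a:tilt} then shows that this intensity is $\rho_t\{Y(t)\}$ almost everywhere. It is bounded, because $\lambda$ and $Y$ are.

Let $E_s$ and $\Cov_s$ refer to the law of $L$ given no assessment before $s$. Put
\[
U_0=\int_s^t\rho_a^\varnothing\{Y(a)\}\,da,\qquad U_1=\int_s^t\rho_a^{s,Z(s)}\{Y(a)\}\,da,
\]
both of which lie in $[0,Ch]$. Condition on $L$ and on no assessment before $s$. The density of $T_1$ at $t$ is then $e^{-U_0}\rho_t^\varnothing\{Y(t)\}$, and the density of $(T_1,T_2)$ at $(s,t)$ is $\rho_s^\varnothing\{Y(s)\}e^{-U_1}\rho_t^{s,Z(s)}\{Y(t)\}$. Tilting cancels the factor $e^{-\alpha Y(t)}$ in each. Hence, for almost all $s$ and almost all $t>s$, the law of $Z(s)$ under $E_s$ is $G_s^\varnothing$, and for bounded functions $f$ of the outcome,
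\begin{equation}\label{eq:filter}
G_t^\varnothing(f)=\frac{E_s[f\{Y(t)\}e^{-U_0}]}{E_s(e^{-U_0})},\qquad
G_t^{s,Z(s)}(f)=\frac{E_s[f\{Y(t)\}e^{-U_1}\mid Z(s)]}{E_s\{e^{-U_1}\mid Z(s)\}} .
\end{equation}
Fix an $s$ for which this holds under both laws, and which is a Lebesgue point of $r^\varnothing$ at both values of $\alpha$. All limits below are taken as $t\downarrow s$ outside the exceptional null sets. By \eqref{eq:short} and \eqref{eq:filter}, $E_s|Y(a)-Y(s)|\le C\sqrt{a-s}$ for almost all $a>s$ in the interval.

Let $f$ be Lipschitz. The second ratio in \eqref{eq:filter} differs from $E_s[f\{Y(t)\}\mid Z(s)]$ by at most $ChE_s\{|Y(t)-Y(s)|\mid Z(s)\}$. Hence
\[
\int G_t^{s,z_0}(f)\,G_s^\varnothing(dz_0)=E_s[f\{Y(t)\}]+O(h^{3/2}).
\]
The first ratio equals $E_s[f\{Y(t)\}]-\Cov_s[f\{Y(t)\},U_0]+O(h^2)$. Replacing $Y(t)$ and $Y(a)$ by $Y(s)$ in this covariance gives
\begin{align*}
\Cov_s[f\{Y(t)\},U_0]&=\Big(\int_s^tr_a^\varnothing\,da\Big)\Cov_s[f\{Y(s)\},e^{-\alpha Y(s)}]+O(h^{3/2})\\
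&=h\,G_s^\varnothing\{f(\rho_s^\varnothing-\lambda_s^\varnothing)\}+o(h).
\end{align*}
From now on we drop the superscript $\varnothing$. We have shown that
\begin{equation}\label{eq:cons}
G_t(f)=\int G_t^{s,z_0}(f)\,G_s(dz_0)-h\,G_s\{f(\rho_s-\lambda_s)\}+o(h).
\end{equation}
Every displayed term in \eqref{eq:cons} depends only on $P$ and $\alpha$.

\medskip
\underline{Part 3: comparison of the two values.}
Let $G$ and $\rho$ refer to $\alpha_1$, and let $\wt\rho$ refer to $\alpha_2$. The distributions at $\alpha_2$ are those at $\alpha_1$ tilted by $e^{\eta y}$. Define
\[
\gamma_t=G_t(e^{\eta y}),\qquad \chi_t(z_0)=e^{\eta y_0}\big/G_t^{s,z_0}(e^{\eta y}).
\]
Apply \eqref{eq:cons} at $\alpha_2$ to the function $f(y)e^{-\eta y}$, and multiply by $\gamma_s$:
\[
\frac{\gamma_s}{\gamma_t}G_t(f)=\int\chi_t(z_0)\,G_t^{s,z_0}(f)\,G_s(dz_0)-h\,G_s\{f(\wt\rho_s-\lambda_s)\}+o(h).
\]
Subtract \eqref{eq:cons} at $\alpha_1$ and divide by $h$. With $\omega_t=(\gamma_s/\gamma_t-1)/h$, this gives
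\begin{equation}\label{eq:diff}
\omega_t\,G_t(f)=\int\frac{\chi_t(z_0)-1}{h}\,G_t^{s,z_0}(f)\,G_s(dz_0)+G_s\{f(\rho_s-\wt\rho_s)\}+o(1).
\end{equation}

We have $-\log\chi_t(z_0)=\int_{\alpha_1}^{\alpha_2}\{m_t^{s,z_0}(\alpha)-y_0\}\,d\alpha$. The tilted mean is monotone in $\alpha$, so (iii) holds throughout $[\alpha_1,\alpha_2]$. Therefore, uniformly in $z_0$,
\[
-C(y_U-y_0)\le\frac{\chi_t(z_0)-1}{h}\le C(y_0-y_L)+O(h).
\]
By \eqref{eq:short}, $G_t^{s,z_0}(f)\to f(y_0)$ uniformly in $z_0$, and then \eqref{eq:cons} gives $G_t(f)\to G_s(f)$. So for every Lipschitz $f\ge0$ with $G_s(f)>0$, \eqref{eq:diff} implies
\begin{equation}\label{eq:sand}
\frac{G_s[f\{\rho_s-\wt\rho_s-C(y_U-y)\}]}{G_s(f)}\le\liminf_{t\downarrow s}\omega_t\le\limsup_{t\downarrow s}\omega_t\le\frac{G_s[f\{\rho_s-\wt\rho_s+C(y-y_L)\}]}{G_s(f)} .
\end{equation}

At a general $\alpha$, the intensity at outcome value $y_0$ is $\lambda_s\int e^{\alpha(y-y_0)}F_s(dz)$. By (i) and (ii), this is strictly decreasing in $\alpha$ when $y_0=y_U$ and strictly increasing when $y_0=y_L$. Thus the continuous function $\rho_s-\wt\rho_s$ is positive at $y_U$ and negative at $y_L$. By (ii), we can choose $f$ with $G_s(f)>0$ and support arbitrarily close to either endpoint. Support close to $y_U$ makes the left side of \eqref{eq:sand} positive, and support close to $y_L$ makes the right side negative. Since $\omega_t$ does not depend on $f$, this is a contradiction.
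\end{proof}

\end{document}
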